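\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}

\title{Generalized Charlier Recurrence Coefficients:\\
Asymptotics to All Orders, Uniform in the Degree and Both Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the recurrence coefficients $\beta_n,\gamma_n$ of the polynomials
orthogonal with respect to the weight
\[
\frac{\mu^k}{(\nu)_k\,k!},\qquad k\in\mathbb N_0,\quad \mu,\nu>0,
\]
up to a relative error smaller than any prescribed power of
$n+\nu+2\sqrt\mu$. The estimates are uniform in all three variables. For
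$\nu\ge1$, two overlapping expansions cover the parameter space. The first has
algebraic coefficients. The second holds near $n=2\sqrt\mu$, and its
coefficients are polynomials in a Hastings--McLeod solution of Painlev\'e~II,
its derivative, its argument and its parameter. The deviations $\beta_n-n$ and
$\mu-\gamma_n$ are also found with relative accuracy to all orders, even when
they are factorially small. A Christoffel transformation gives $\beta_n$ and
$\gamma_n$ for $0<\nu<1$. The proofs rest on a convex form of the
Laguerre--Freud equations and on the Toda deformation.
\end{abstract}

\section{Introduction}

A positive weight on $\mathbb N_0$ with finite moments determines monic
orthogonal polynomials, and these obey a recurrence
\[
P_{n+1}(x)=(x-\beta_n)P_n(x)-\gamma_nP_{n-1}(x),
\qquad P_0=1,\quad \gamma_0=0.
\]
For classical weights the coefficients are elementary. For semiclassical
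weights they are transcendental, and one must rely on their asymptotics. This
paper treats the generalized Charlier weight, normalized as
\begin{equation}\label{weight}
w_k^{(\nu)}=\frac{\mu^k}{k!\,\Gamma(k+\nu)},\qquad \mu>0,\quad\nu>0 .
\end{equation}
Its Laguerre--Freud equations were found in \cite{HHR,VF} for $\nu=1$ and in
\cite{SV} in general. Their relation to Painlev\'e equations is the subject of
\cite{FV,Cl}.

Hounkonnou \cite{H1} brought the moment, Laguerre--Freud and Toda descriptions
of the case $\nu=1$ into one normalization and compared them with the laws
$\beta_n\sim n$, $\gamma_n\sim\mu$. He asked for higher corrections with
rigorous uniform remainders. His sequel \cite{H2}, again for $\nu=1$, gives all
orders for fixed $\mu$ and finitely many terms uniformly for $\mu\le cn$, $c<1$.
Dominici's expansions in $1/n$ for fixed $\mu,\nu$ are recalled in \cite{DM}.

Further results come from the Toeplitz determinant $\det[I_{j-k+\nu-1}(2\sqrt\mu)]$,
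which is the Hankel determinant of \eqref{weight} up to an elementary factor.
For $\nu=1$, Baik, Deift and Johansson \cite{BDJ} analysed it on both sides of
$n=2\sqrt\mu$ and in the Painlev\'e~II transition. The first correction in the
transition appears in \cite{BJ}. The determinant is expanded to all orders in
\cite{Bo,YZ}, with the transition variable bounded below, and formal
trans-series are given in \cite{AD}. For other fixed $\nu$, the transition was
derived formally in \cite{IOY}. Chen, Xu and Zhao \cite{CXZ} proved it to
leading order, for bounded values of the transition variable.

Each of these works fixes $\nu$, and the rigorous ones restrict either the range
of $\mu$ or the order of approximation. We remove all three restrictions. As far
as we know, the uniformity in $\nu$ is new at every order, and the all-order
transition expansion is new for each fixed $\nu>1$.

\medskip
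\noindent\textbf{Main results.}
Throughout,
\[
t=2\sqrt\mu,\quad \alpha=\nu-1,\quad a=\nu-\tfrac12,\quad \eps=\mu^{-1/6},
\qquad N=n+\nu+t,\quad \sigma=\nu^{2/3}+\frac{|n-t|}{N^{1/3}} .
\]
Thus $N$ is the large parameter, and $\sigma$ measures the distance from the
transition. In Section~\ref{LF} we show that, for a real sequence
$(\theta_n)_{n\ge1}$,
\begin{equation}\label{rec}
\gamma_n=\frac{n\sqrt\mu}{e^{\theta_n}+e^{-\theta_{n+1}}},\qquad
\beta_n=\sqrt\mu\,e^{-\theta_{n+1}}+\frac{n}{1+e^{-\theta_n-\theta_{n+1}}}.
\end{equation}
These formulas involve no subtraction. A small absolute error in $\theta$
therefore gives a relative error of the same order in $\beta_n$ and $\gamma_n$.

Let $\nu\ge1$, and let $\phi_0(x)$ be the positive root of
\begin{equation}\label{root}
t\sinh\phi_0-x\tanh\phi_0=a .
\end{equation}
Put $d=\tanh\phi_0$ and $\Omega=a/d+xd^2$, so that $\phi_0'=d/\Omega$.
Section~\ref{outer} defines rational functions $\phi_1,\phi_2,\dots$ of $x,a,d$,
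beginning with
\[
\phi_1=\frac{1-d^2}{4\Omega}\bigl(x\phi_0''+\phi_0'-xd\,\phi_0'^2\bigr).
\]
Let $p$ be the Hastings--McLeod solution of
\begin{equation}\label{PII}
p''=2p^3-2sp-2a,\qquad p\sim\sqrt s\ \ (s\to+\infty),\qquad
p\sim a/|s|\ \ (s\to-\infty),
\end{equation}
and put $Q=\frac12(p^2-p'-s)$. Section~\ref{inner} defines polynomials
$p_k,Q_k\in\mathbb Q[s,p,p',a]$ by an explicit recursion. One has $p_0=p$,
$Q_0=Q$ and
\begin{equation}\label{first}
60p_1=Wp'-p^3-sp+3a,\qquad 60Q_1=WQ'+(12p^2-8s)Q-24Q^2-6\alpha p,
\end{equation}
where $W=3(p'^2-p^4+2sp^2+4ap)-4s^2$.

\begin{theorem}\label{main}
Let $K\ge1$ and $\delta>0$. There are constants $C,N_0$, depending only on $K$
and $\delta$, such that the following hold for all $n\ge1$, $\mu>0$, $\nu\ge1$
with $N\ge N_0$.
\begin{enumerate}
\item[(i)] If $\sigma\ge N^\delta$ and $x=n-\frac12$, then
\[
\Bigl|\theta_n-\sum_{k<K}\phi_k(x)\Bigr|\le C\,\sigma^{-3K}\tanh\phi_0(x).
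\]
\item[(ii)] If $\sigma\le2N^{1/8}$ and $s=\eps(n-\frac12-t)$, then
\[
\Bigl|\theta_n-\eps\sum_{k<K}\eps^{2k}p_k(s)\Bigr|
\le C\,\eps\sigma^{1/2}\bigl(\eps^2\sigma^{5/2}\bigr)^K .
\]
\end{enumerate}
\end{theorem}

Let $\Theta_n$ be the approximation in (i) when $\sigma>N^{1/8}$, and the one in
(ii) otherwise. In case (ii) we have $\eps\asymp N^{-1/3}$ and
$\eps^2\sigma^{5/2}=O(N^{-17/48})$. Hence, on the whole parameter space,
\begin{equation}\label{global}
\theta_n=\Theta_n+O(N^{-K/3}).
\end{equation}
From now on, constants and the threshold for $N$ depend only on the number of
terms taken and on $\delta$.

The deviations from the limiting values are
\begin{equation}\label{dev}
\mu-\gamma_n=\mu u_n,\qquad \beta_n-n=\sqrt\mu\,e^{-\theta_{n+1}}u_n ,
\end{equation}
where the first equation defines $u_n$. They can be smaller than every power of
$N$, so they need a separate statement.

\begin{theorem}\label{deviation}
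Let $\nu\ge1$.
\begin{enumerate}
\item[(i)] For $K\ge4$ put
\[
\Xi_j=\frac{\mu^{j/2}}{(\nu)_j}\prod_{i>j}\frac{\sqrt\mu\,e^{\Theta_i}}{i+\alpha},
\qquad
U_n=\Xi_n^2\Bigl(1+\frac{2\alpha}{t}\sum_j\frac1{\Xi_{j-1}\Xi_j}\Bigr),
\]
where the sum is over $1\le j\le n$ with $j+\nu+t\ge N/10$. Then
$u_n=U_n\bigl(1+O(N^{1-K/3})\bigr)$.
\item[(ii)] If $\sigma\le N^{1/8}$ and $s=\eps(n-t)$, then $Q(s)>0$ and
\[
u_n=\eps^2\sum_{k<K}\eps^{2k}Q_k(s)
+O\Bigl(\eps^2Q(s)\bigl(\eps^2\sigma^{5/2}\bigr)^K\Bigr).
\]
\item[(iii)] If $\nu=1$, then for every $n>t$,
\[
0\le1-\frac{J_n(t)}{\sqrt{u_n}}\le\frac{t^2e^{-2\Phi}}{2(n^2-t^2)},
\qquad \Phi=n\arcosh\frac nt-\sqrt{n^2-t^2}.
\]
\end{enumerate}
\end{theorem}

Part (iii) makes the Bessel comparison of \cite{H2} explicit for all
$\mu<n^2/4$. Exponential estimates in this region are familiar from
\cite{BDJ}; we include this one because it gives a closed form for the weight
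of \cite{H1}.

\begin{corollary}\label{cor}
For $\nu\ge1$, replacing $\theta$ by $\Theta$ in \eqref{rec} gives $\beta_n$ and
$\gamma_n$ with relative error $O(N^{-K/3})$. In particular, with
$\phi_0=\phi_0(n-\frac12)$ and uniformly as $N\to\infty$,
\begin{equation}\label{leading}
\gamma_n\sim\frac{n\sqrt\mu}{2\cosh\phi_0},\qquad
\beta_n\sim\sqrt\mu\,e^{-\phi_0}+\frac n2(1+\tanh\phi_0).
\end{equation}
For $0<\nu<1$ and $K\ge4$, replace $\theta_n$ by $\Theta_n+\log(U_n/U_{n-1})$,
evaluated at the parameter $\nu+1$ and with $U_0=1$. The relative error is then
$O(N^{1-K/3})$, uniformly in $n,\mu,\nu$.
\end{corollary}

Section~\ref{hankel} collects the facts we need about Hankel determinants.
Section~\ref{LF} reduces the Laguerre--Freud system to a scalar equation, and
Section~\ref{stab} proves that approximate positive solutions of this equation
are close to $\theta$. Sections~\ref{outer} and~\ref{inner} construct such
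solutions and prove Theorem~\ref{main}. Theorem~\ref{deviation} and the
corollary are proved in Section~\ref{devsec}. The appendix computes
\eqref{first}.

\section{The weight and its Hankel determinants}\label{hankel}

Let $h_n^{(\nu)}$ be the squared norm of $P_n$ and
$\Delta_n^{(\nu)}=h_0^{(\nu)}\cdots h_{n-1}^{(\nu)}$ the Hankel determinant.
Define
\[
m_n=\frac{h_{n-1}^{(\nu)}}{h_{n-1}^{(\nu+1)}}=\sqrt\mu\,e^{\theta_n},\qquad
\xi_n=e^{-\theta_1-\dots-\theta_n},\qquad \xi_0=1 .
\]

\begin{lemma}\label{norm}
For $\nu\ge1$ and $n\ge0$,
\[
\xi_n=\frac{\mu^{n/2}}{(\nu)_n}\prod_{i>n}\frac{m_i}{i+\alpha}.
\]
\end{lemma}

\begin{proof}
We use the standard expansion over partitions, as \cite{H2} does for $\nu=1$.
In Heine's formula
\[
\Delta_n^{(\nu)}=\sum_{k_1>\dots>k_n\ge0}\ \prod_{i<j}(k_i-k_j)^2\prod_iw^{(\nu)}_{k_i},
\]
put $k_i=\lambda_i+n-i$. The hook-content formula gives
\[
\Delta_n^{(\nu)}=\prod_{j<n}j!^2w_j^{(\nu)}\;
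\sum_{\ell(\lambda)\le n}\frac{\mu^{|\lambda|}}{H_\lambda^2}
\prod_{(i,j)\in\lambda}\frac{n+j-i}{n+\alpha+j-i},
\]
where $H_\lambda$ is the product of the hook lengths. The last product lies in
$(0,1]$ and tends to $1$ as $n\to\infty$. By dominated convergence the sum tends
to $\sum_\lambda\mu^{|\lambda|}H_\lambda^{-2}=e^\mu$. Therefore
$m_1\cdots m_n=\Delta_n^{(\nu)}/\Delta_n^{(\nu+1)}\sim(\nu)_n$, which is
equivalent to the claim.
\end{proof}

\section{Discrete Laguerre--Freud dynamics}\label{LF}

\subsection{Reduction to a scalar equation}

The system below is a form of the one in \cite{SV}. The scalar equation is the
alternate discrete Painlev\'e~II equation, which also appears in \cite{IOY}.
We derive both, since the hyperbolic form is essential later.

\begin{proposition}\label{system}
For all $\nu>0$ and $n\ge1$,
\begin{align}
u_n&=e^{-2\theta_n}u_{n-1}+\frac{2\alpha}{t}e^{-\theta_n},\qquad u_0=1,\label{A}\\
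n&=(1-u_n)\Bigl(m_n+\frac{\mu}{m_{n+1}}\Bigr),\label{B}
\end{align}
and \eqref{rec}, \eqref{dev} hold. With $T_n=\tanh\frac12(\theta_n+\theta_{n+1})$,
\begin{equation}\label{F}
F_n(\theta):=t\sinh\theta_n-\frac n2T_n-\frac{n-1}2T_{n-1}=a ,
\end{equation}
where the last term of $F_n$ is absent for $n=1$. For $\nu>1$,
\begin{equation}\label{back}
\theta_n^{(\nu-1)}=\theta_n^{(\nu)}+\log\bigl(u_n^{(\nu)}/u_{n-1}^{(\nu)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $w_k^*=(k+b)w_k$ with $b\ge0$. Orthogonality gives
$(x+b)P_n^*=P_{n+1}+A_nP_n$ and $P_n=P_n^*+B_nP^*_{n-1}$, where
$A_n=h_n^*/h_n$, $B_n=h_n/h^*_{n-1}$ and $B_0=0$. Hence
\[
\beta_n+b=A_n+B_n,\qquad \beta_n^*+b=A_n+B_{n+1},\qquad\gamma_n=A_{n-1}B_n .
\]
Apply this to the two identities $kw_k^{(\nu)}=\mu w_{k-1}^{(\nu+1)}$ and
$(k+\nu)w_k^{(\nu+1)}=w_k^{(\nu)}$. With $g_n=\gamma_n/\mu$ and
$\tilde\beta_n=\beta_n^{(\nu+1)}$, we obtain
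\begin{align*}
\beta_n&=\frac\mu{m_{n+1}}+g_nm_n,&
\tilde\beta_n+1&=\frac\mu{m_{n+1}}+g_{n+1}m_{n+1},\\
\beta_n+\nu&=m_{n+1}+\frac{\mu g_{n+1}}{m_{n+2}},&
\tilde\beta_n+\nu&=m_{n+1}+\frac{\mu g_n}{m_{n+1}} .
\end{align*}
The two expressions for $\tilde\beta_n$ give
$m_nu_n-\mu u_{n-1}/m_n=\alpha$, which is \eqref{A}. The two expressions for
$\beta_n-\tilde\beta_n$ show that $g_n(m_n+\mu/m_{n+1})$ increases by $1$ at
each step. Since $g_0=0$, this is \eqref{B}. Formulas \eqref{rec} and
\eqref{dev} follow.

By \eqref{B}, $g_nm_n=\frac n2(1+T_n)$ and $\mu g_n/m_{n+1}=\frac n2(1-T_n)$.
Substitution in \eqref{A} gives \eqref{F}.

Finally, for $\nu>1$ the numbers $A_n=m_{n+1}^{(\nu-1)}$ are determined by
$A_0=\beta_0+\alpha$ and $A_n+\gamma_n/A_{n-1}=\beta_n+\alpha$. By \eqref{A} we
have $u_n>0$, and the numbers $A_n=m_{n+1}u_{n+1}/u_n$ satisfy
\[
A_n=\frac{\mu}{m_{n+1}}+\frac\alpha{u_n},\qquad
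\frac{\gamma_n}{A_{n-1}}=g_nm_n+\alpha-\frac\alpha{u_n}.
\]
They solve the same recursion, which proves \eqref{back}.
\end{proof}

\subsection{A priori bounds}

Until the proof of Corollary~\ref{cor} we assume $\nu\ge1$.

\begin{lemma}\label{apriori}
For $n\ge1$ we have $0<u_n<1$, $\theta_n>0$, $m_n>n/2$ and $N/5\le m_n\le N$.
If $n\ge t$, then $\theta_n\ge\arcosh(n/t)$.
\end{lemma}

\begin{proof}
Equation \eqref{A} gives $u_n>0$, and $\gamma_n>0$ gives $u_n<1$. By \eqref{B},
$m_n+\mu/m_{n+1}>n$. Since $w^{(\nu)}\ge\nu w^{(\nu+1)}$, the minimal property
of the norms gives $m_n\ge\nu$. Thus $m_n>n-\mu$, and $\theta_n\to\infty$.

Let $\min_{j\ge n}\theta_j$ be attained at $i$. Then
$t\cosh\theta_i\ge m_i+\mu/m_{i+1}>i$. Take $n=1$ and suppose that
$\theta_i\le0$. Then \eqref{F} gives
\[
a\le\bigl(t\cosh\theta_i-i+\tfrac12\bigr)\tanh\theta_i\le0,
\]
which is false. So $\theta$ is positive, and the inequality
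$t\cosh\theta_i>i\ge n$ gives the last assertion.

Positivity means $m_n>t/2$. Hence $n<2m_n$ and $N\le5m_n$. Also
$m_n-\mu/m_n=t\sinh\theta_n<n+\alpha$, so $m_n\le N$.
\end{proof}

\section{Stability of the scalar equation}\label{stab}

On positive sequences, $F_n$ is a convex function, and it is decreasing in
$\theta_{n\pm1}$. Positivity has long been used to control Freud-type
equations; see \cite{ANSV} and its references. A direct approach to a continuum
limit of discrete Painlev\'e~II, by a different method, is given in \cite{DH}.

\subsection{An a posteriori bound}

Forward iteration of the Laguerre--Freud system loses accuracy \cite{H1}. The
next statement, which is not needed for the main theorems, shows that \eqref{F}
itself is well conditioned.

\begin{proposition}\label{post}
Let $\vartheta_n>0$ and $|F_n(\vartheta)-a|\le ra$ for all $n\ge1$, where $r<1$.
Then $|\vartheta_n/\theta_n-1|\le r$ for all $n$.
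\end{proposition}

\begin{proof}
We have $(n-\frac12)\tanh(\vartheta_n/2)<t\sinh\vartheta_n<n+2a$. For fixed
parameters this gives $\vartheta_n=\log n+O(1)$, and the same holds for
$\theta_n$. So $\vartheta_n/\theta_n\to1$. If
$\lambda=\sup_n\vartheta_n/\theta_n>1$, the supremum is attained at some $n$.
Monotonicity and convexity, with $F_n(0)=0$, give
$F_n(\vartheta)\ge F_n(\lambda\theta)\ge\lambda a$. Hence $\lambda\le1+r$.
Exchanging the two sequences gives the lower bound.
\end{proof}

\subsection{A local estimate}

The following estimate lets us justify each expansion separately, without
matching them.

\begin{lemma}\label{local}
Let $1\le L\le N/2$ be an integer. Suppose that $\vartheta_j>0$ and
$|\vartheta_j-\theta_j|\le B$ for $j\ge1$, $|j-n|\le L$. Suppose also that
$|F_j(\vartheta)-a|\le r\le\frac14$ on $I=\{j\ge1:|j-n|<L\}$. Then, with
absolute constants $C,c>0$,
\[
|\vartheta_n-\theta_n|\le CN\bigl(r+B\exp(-cLN^{-1/3})\bigr).
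\]
\end{lemma}

\begin{proof}
Let $v$ be either of the two sequences and $v^*$ the other. The Jacobian of $F$
at $v$ is
\[
(\mathcal Lz)_j=t\cosh v_j\,z_j-k_j(z_j+z_{j+1})-k_{j-1}(z_{j-1}+z_j),\qquad
k_j=\frac j4\sech^2\frac{v_j+v_{j+1}}2 .
\]
Since $y\sech^2y\le\tanh y$ for $y\ge0$, we have on $I$
\[
\frac{(\mathcal Lv)_j}{v_j}\ge\frac{F_j(v)}{v_j}
+t\sinh v_j\Bigl(\coth v_j-\frac1{v_j}\Bigr).
\]
Here $F_j(v)\ge a/2\ge\frac14$. Moreover, $t\sinh v_j$ is at least $tv_j$ and at
least $\frac a2+\frac j2\tanh\frac{v_j}2$, so it is at least $cN\min(v_j,1)$.
Therefore
\[
\frac{(\mathcal Lv)_j}{v_j}\ge\frac1{4v_j}+cN\min(v_j,1)^2\ge\lambda:=c'N^{1/3}.
\]
Let $\mathcal L_I$ be the principal submatrix on $I$. It is symmetric, its
off-diagonal entries are nonpositive, and $\mathcal L_Iv\ge\lambda v$.
Conjugation by $\operatorname{diag}(v)$ makes it diagonally dominant. Hence its
eigenvalues are at least $\lambda$, and its inverse has nonnegative entries.

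We now use the argument of Combes and Thomas \cite{CT}. Let
$D=\operatorname{diag}(e^{\kappa|j-n|})$. The symmetric part of
$D\mathcal L_ID^{-1}$ differs from $\mathcal L_I$ by at most
$N(\cosh\kappa-1)$ in norm. This is at most $\lambda/2$ for
$\kappa=cN^{-1/3}$ with $c$ small. Thus
\[
0\le(\mathcal L_I^{-1})_{nj}\le2\lambda^{-1}e^{-\kappa|j-n|}.
\]
Convexity gives $\mathcal L(v^*-v)\le F(v^*)-F(v)\le r$ on $I$. Moving the
boundary terms to the right, we get
$\mathcal L_I(v^*-v)\le r+NB\,\mathbf 1_{\{|j-n|=L-1\}}$. Applying
$\mathcal L_I^{-1}$ bounds $v_n^*-v_n$ from above by the stated quantity. The
two choices of $v$ give the lemma.
\end{proof}

\section{The algebraic expansion}\label{outer}

\subsection{Construction and scales}

For a function $\phi(x)$ put
\[
F^\kappa[\phi](x)=t\sinh\phi(x)
-\frac12\sum_\pm\Bigl(x\pm\frac\kappa2\Bigr)\tanh\frac{\phi(x)+\phi(x\pm\kappa)}2 .
\]
For $\kappa=1$ and $x=n-\frac12$ this is $F_n$. It is even in $\kappa$. We
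define the $\phi_k$ by solving $F^\kappa[\sum_k\kappa^{2k}\phi_k]=a$ in formal
power series.

At order zero we get \eqref{root}. It can be written as
$t\cosh\phi_0-x=a\coth\phi_0$, so it has exactly one positive root. At order
$2k$, the function $\Omega\phi_k$ is expressed through earlier terms and their
derivatives. Since $t\sinh\phi_0=a+xd$ and $d'=d(1-d^2)/\Omega$, each $\phi_k$
with $k\ge1$ is rational in $x,a,d$.

\begin{lemma}\label{scales}
At $x=n-\frac12$, put $R=t\cosh\phi_0$. Then
\[
R\asymp N,\qquad d\ge c/N,\qquad Rd^2\le\Omega\le R,\qquad\Omega\asymp N^{1/3}\sigma .
\]
\end{lemma}

\begin{proof}
We have $R=x+a/d$ and $\max(t,x+a)\le R\le t+x+a$. This gives the first three
assertions. Put $A=a/d$ and $B=R-t$. Then $B\asymp Rd^2$ and
$\Omega\asymp A+B$. For all positive $A,B$,
\[
A+B\asymp|A-B|+A^{2/3}B^{1/3}.
\]
Here $|A-B|=|x-t|$ and $A^{2/3}B^{1/3}\asymp\nu^{2/3}N^{1/3}$, which gives the
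last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}

Fix $x_0=n-\frac12$, and let $\phi_*,d,\Omega,R$ be the values of
$\phi_0,d,\Omega,R$ at $x_0$. Put
\[
\omega=N/\Omega^3\asymp\sigma^{-3},\qquad\lambda=(\Omega/N)^{1/2}\le C,
\]
and rescale by $x=x_0+\Omega\zeta$, $\phi=\phi_*+d\psi(\zeta)$,
$z=\kappa\sqrt\omega$. The shift $\kappa$ in $x$ becomes the shift $\lambda z$
in $\zeta$. Define
\[
f(\psi)=\frac{t\sinh(\phi_*+d\psi)-x_0\tanh(\phi_*+d\psi)-a}{d\,\Omega},\qquad
g(\psi)=\frac{\tanh(\phi_*+d\psi)}d .
\]
Then $f(0)=0$ and $f'(0)=1$. On $|\psi|\le\frac12$, every derivative of $f$ of
order at least two is $O(Rd^2/\Omega)=O(1)$. The function $g$ and all its
derivatives are also $O(1)$ there.

With $g_\pm=g\bigl(\frac12(\psi(\zeta)+\psi(\zeta\pm\lambda z))\bigr)$, we have
\[
\frac{F^\kappa[\phi]-a}{d\,\Omega}
=f(\psi)-\frac{x_0}{2N\lambda^2}\sum_\pm\bigl(g_\pm-g(\psi)\bigr)
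-\frac12\sum_\pm\Bigl(\zeta\pm\frac{\lambda z}2\Bigr)g_\pm .
\]
Both sums are even functions of $\lambda z$, and the first vanishes at
$\lambda z=0$. The right side therefore equals
\[
f(\psi)-\zeta g(\psi)-z^2\mathcal R[\psi](\zeta,z),
\]
where $\mathcal R$ is even in $z$. Each derivative of $\mathcal R$ is bounded in
terms of finitely many derivatives of $\psi$, independently of $n,\mu,\nu$.

By the implicit function theorem, $f(\psi_0)=\zeta g(\psi_0)$ has a solution
with $\psi_0(0)=0$ on an interval $|\zeta|\le2c$, with $c$ absolute. We may
assume that $|\psi_0|\le\frac14$ and $f'(\psi_0)-\zeta g'(\psi_0)\ge\frac12$
there. The coefficients of the formal solution $\sum z^{2k}\psi_k$ are obtained
successively by dividing by this last quantity. They are therefore uniformly
bounded, together with each derivative. Uniqueness of the formal solution gives
\begin{equation}\label{phik}
\phi_0=\phi_*+d\psi_0,\qquad \phi_k=d\,\omega^k\psi_k=O(d\sigma^{-3k})\quad(k\ge1).
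\end{equation}

Take $M>K$ and put $\vartheta_j=\sum_{k<M}\phi_k(j-\frac12)$ for $j\ge1$,
$|j-n|\le L=\lfloor c\Omega\rfloor$. Decreasing $c$, we may assume $L\le N/2$.
Since $\sigma\ge N^\delta$, we have $|\vartheta_j-\phi_*|\le d/2$ for large $N$.
Hence $\vartheta_j>0$ and $\sqrt\mu\,e^{\vartheta_j}\asymp R\asymp m_j$, so
$\vartheta_j-\theta_j=O(1)$. Taylor's theorem in $z$, at $z=\sqrt\omega$, gives
\[
F_j(\vartheta)-a=O(d\,\Omega\,\omega^M)=O(N\sigma^{-3M}).
\]
For $M$ large in terms of $\delta$, Lemma~\ref{local} applies and yields
\[
|\theta_n-\vartheta_n|\le CN\bigl(N\sigma^{-3M}+e^{-c\sigma}\bigr).
\]
Since $N\le\sigma^{1/\delta}$ and $d\ge c/N$, this is $O(d\sigma^{-3K})$ once
$M\ge K+1/\delta$. The terms with $K\le k<M$ obey the same bound by
\eqref{phik}. \qed

\section{Toda deformation and the Painlev\'e II connection}\label{inner}

\subsection{Uniform bounds for the Hastings--McLeod solution}

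We use the following theorem of Claeys, Kuijlaars and Vanlessen \cite{CKV}.
For $a>-\frac12$, the Hastings--McLeod solution of $Y''=XY+2Y^3-a$, which is
real and satisfies $Y\sim a/X$ as $X\to+\infty$ and $Y\sim\sqrt{-X/2}$ as
$X\to-\infty$, has no real poles. The solution in \eqref{PII} is
$p(s)=2^{1/3}Y(-2^{1/3}s)$. Equation \eqref{PII} is equivalent to
\begin{equation}\label{pQ}
p'=p^2-s-2Q,\qquad Q'=-2pQ+\alpha .
\end{equation}
For $\nu=1$, $Q$ is the square of the usual Hastings--McLeod solution of
$q''=sq+2q^3$. We need estimates that are uniform in $\nu$.

\begin{lemma}\label{HM}
Let $\rho=|s|+\nu^{2/3}$. With absolute constants,
\[
c/\rho\le p\le C\rho^{1/2},\qquad|p'|\le C\rho,\qquad Q>0,\qquad
\alpha\le C\rho^{1/2}Q .
\]
Every closed interval of length $\pi$ in $(-\infty,-3]$ contains a point where
$Q\ge1$.
\end{lemma}

\begin{proof}
Since $p\to0$ at $-\infty$, we have $p'\to0$ along a sequence tending to
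$-\infty$. So $Q>0$ along that sequence, and then everywhere by \eqref{pQ}. The
function $p$ is positive for large $|s|$. At a nonpositive minimum we would have
$p''=4pQ-2a<0$. Thus $p>0$.

For the upper bound we use a Keller--Osserman barrier. The function
$\chi(\tau)=(1-\tau^2)^{-1}$ satisfies $\chi''\le8\chi^3$. Let $A$ be the
maximum of $p(s+\tau)/\chi(\tau)$ on $|\tau|<1$. At the maximum,
$p''\le8A\chi^3$, and \eqref{PII} gives $A^3\le(|s|+5)A+a$. Hence
$p\le C\rho^{1/2}$ and $|p''|\le C\rho^{3/2}$. Interpolation on an interval of
length $\rho^{-1/2}$ gives $|p'|\le C\rho$. Integrating the second equation of
\eqref{pQ} over $[s-\rho^{-1/2},s]$ gives $Q\ge c\alpha\rho^{-1/2}$.

Next, $v(\tau)=p(s+\tau)+p(s-\tau)$ satisfies $v'(0)=0$ and $v''\le C\rho v-2$
on $[0,1]$. If $v(0)\le\min(1/(C\rho),\frac12)$, then $v''\le-1$ throughout
$[0,1]$ and $v(1)\le0$. This is impossible, so $p\ge c/\rho$.

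Finally, for $\chi$ vanishing at the ends of an interval,
\[
\int(s+2Q)\chi^2=\int(p^2\chi^2+2p\chi\chi')\ge-\int\chi'^2 .
\]
Taking for $\chi$ one arch of the sine function, we find a point where
$s+2Q\ge-1$. The last assertion follows.
\end{proof}

\subsection{The formal solution}

The relation $\mu\partial_\mu\log h_n=\beta_n$ and the formulas of
Section~\ref{LF} give the Toda deformation in the form
\[
t\,\partial_t\theta_n=(n-1)T_{n-1}-nT_n .
\]
Solving \eqref{F} alone order by order would require inverting a differential
operator. By combining it with this flow we avoid all integrations.

Let $\mathcal A=\mathbb Q[s,p,p',a]$, with the derivation $\partial$ defined by
\eqref{PII}. Give $p,s,p',a$ the degrees $1,2,2,3$. Then $\partial$ raises the
degree by at most one. For $y\in\mathcal A[[\eps^2]]$ put
\[
t=2\eps^{-3},\qquad x=t+s/\eps,\qquad\theta=\eps y .
\]
On $\theta$, and on $E$ and $V$ below, a subscript $\pm$ denotes the shift
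$\exp(\pm\eps\partial)$, that is, $x\mapsto x\pm1$. The derivation
$t\partial_t$ at fixed $x$ is
\[
\mathcal D=-\tfrac13\eps\partial_\eps-\bigl(\tfrac13s+2\eps^{-2}\bigr)\partial ,
\]
and it commutes with the shifts. Define
\begin{gather*}
T_\pm=\tanh\tfrac12(\theta+\theta_\pm),\qquad S_\pm=(x\pm\tfrac12)T_\pm,\qquad
b_\pm=(x\pm\tfrac12)(1-T_\pm^2),\\
E=t\sinh\theta-\tfrac12(S_++S_-)-a,\qquad V=\mathcal D\theta+S_+-S_- .
\end{gather*}
Thus $E$ is the residual of \eqref{F}, and $V$ is the residual of the Toda flow.
The series $E$ is even in $\eps$ and $V$ is odd. Taylor expansion gives
\begin{align*}
E&=y^3-sy-\tfrac12y''-a+\sum_{j\ge1}\eps^{2j}\mathcal E_j[y],\\
-3V/\eps&=\eps\partial_\eps y-(y'''-6y^2y'+2sy'+2y)
-\sum_{j\ge1}\eps^{2j}\mathcal G_j[y].
\end{align*}
Here $\mathcal E_j$ and $\mathcal G_j$ are polynomials in $s,y,y',\dots$. If
$y^{(i)}$ has degree $i+1$, their degrees are at most $2j+3$ and $2j+4$. To see
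this, give $\eps$ the degree $-1$, so that $\eps y$, $\eps\partial$ and
$\eps^2s$ have degree zero.

In the equation $V=-\frac23\eps\,\partial E$ the leading differential
expressions cancel, and what remains is
\begin{equation}\label{recursion}
\eps\partial_\eps y=\sum_{j\ge1}\eps^{2j}(\mathcal G_j+2\partial\mathcal E_j)[y].
\end{equation}
We define $y=\sum_k\eps^{2k}p_k$ by \eqref{recursion} and $p_0=p$. The
coefficient of $\eps^{2k}$ expresses $2kp_k$ as a polynomial in earlier terms
and their derivatives.

\begin{proposition}\label{formal}
This series satisfies $E=0$, and $\deg p_k\le5k+1$.
\end{proposition}

\begin{proof}
By induction, the $j$th term of \eqref{recursion} contributes to $p_k$ terms of
degree at most $2j+4+5(k-j)\le5k+1$.

For any $y$, the definitions of $E$ and $V$ give
\[
\mathcal D(\theta+\theta_\pm)=V+V_\pm\pm2t(\sinh\theta-\sinh\theta_\pm)\pm2(E_\pm-E).
\]
The addition formulas give
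\[
b_\pm(\sinh\theta-\sinh\theta_\pm)=2(x\pm\tfrac12)\sinh\theta-2S_\pm\cosh\theta .
\]
Insert both identities in
\[
\mathcal DE=t\sinh\theta+t\cosh\theta\,\mathcal D\theta
-\tfrac14\sum_\pm b_\pm\mathcal D(\theta+\theta_\pm).
\]
All terms not involving $V$ or $E$ cancel, and we obtain
\begin{equation}\label{compat}
\mathcal DE=t\cosh\theta\,V-\tfrac14\sum_\pm b_\pm(V+V_\pm)
-\tfrac12\sum_\pm\pm b_\pm(E_\pm-E).
\end{equation}

Now take the solution of \eqref{recursion}. The constant term of $E$ vanishes by
\eqref{PII}. Suppose that $E=\eps^{2k}E_k+\cdots$ with $k\ge1$ and $E_k\ne0$. We
have
\[
b_\pm=2\eps^{-3}+\eps^{-1}(s-2y^2)\pm(\tfrac12-2yy')+O(\eps),\qquad
V=-\tfrac23\eps E' .
\]
Modulo $\eps^{2k+2}$, the terms of \eqref{compat} containing $V$ therefore equal
\[
\tfrac13E'''+(\tfrac23s-2y^2)E',
\]
and the last sum contributes
\[
-2\eps^{-2}E'-(s-2y^2)E'-\tfrac13E''' .
\]
Their total is $-(\frac13s+2\eps^{-2})E'$. Comparison with the definition of
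$\mathcal D$ gives $2kE_k=0$, a contradiction.
\end{proof}

In accordance with \eqref{B}, define $Q_k$ by
\begin{equation}\label{uhat}
\hat u(s)=1-\frac{2+\eps^2s}{e^{\eps y(s-\eps/2)}+e^{-\eps y(s+\eps/2)}}
=\eps^2\sum_{k\ge0}\eps^{2k}Q_k(s).
\end{equation}
The middle expression is even in $\eps$. Expansion gives $Q_0=Q$, and
$\deg Q_k\le5k+2$ follows from Proposition~\ref{formal}. The algebra that turned
\eqref{A} into \eqref{F} is reversible, so $E=0$ implies
\begin{equation}\label{uformal}
e^{\eps y(s)}\hat u(s+\eps/2)-e^{-\eps y(s)}\hat u(s-\eps/2)=\eps^3\alpha .
\end{equation}

\begin{lemma}\label{coeff}
For real $s$ and $k,i\ge0$,
\[
|p_k^{(i)}|\le C_{k,i}\,\rho^{(5k+i+1)/2},\qquad
|Q_k^{(i)}|\le C_{k,i}\,Q\,\rho^{(5k+i)/2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{HM}, an element of $\mathcal A$ of degree $\ell$ is
$O(\rho^{\ell/2})$. This gives the first bound.

Write $\mathcal A=\mathbb Q[s,p,Q,\alpha]$. By \eqref{pQ}, the ideal
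$(Q,\alpha)$ is stable under $\partial$, and the quotient is $\mathbb Q[s,p]$
with $p'=p^2-s$. By \eqref{uformal}, the first $Q_k$ with a nonzero image $G$ in
the quotient would satisfy $G'+2pG=0$. If $G$ has leading term $G_\ell(s)p^\ell$
in $p$, then $G'+2pG$ has the nonzero leading term $(\ell+2)G_\ell(s)p^{\ell+1}$.
So every $Q_k^{(i)}$ lies in $(Q,\alpha)$. The degree bound and
$\alpha\le C\rho^{1/2}Q$ give the second estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}

Put $\Sigma=N^{1/8}$. For $\sigma\le2\Sigma$ and large $N$ we have $t\asymp N$,
$\eps\asymp N^{-1/3}$ and $\rho(s)\asymp\sigma$. Take $M>K$ and put
\[
y^M(s,\eps)=\sum_{k<M}\eps^{2k}p_k(s),\qquad
\vartheta_j=\eps\,y^M\bigl(\eps(j-\tfrac12-t),\eps\bigr)
\]
for $|j-n|\le L=\lfloor N^{11/24}\rfloor$. On this range $\rho\le C\Sigma$.
Lemmas~\ref{HM} and~\ref{coeff} give
\[
p\ge cN^{-1/8},\qquad y^M-p=O(\eps^2\Sigma^3)=O(N^{-7/24}).
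\]
Hence $0<\vartheta_j\le1$. By Lemma~\ref{apriori}, $\vartheta_j-\theta_j=O(1)$.

To estimate the residual, fix $s$ and replace $\eps$ by a variable
$\eta\in[-\eps,\eps]$ in $\eps^3E[y^M]$. This gives the smooth function
\[
2\sinh(\eta y^M)-\frac12\sum_\pm\Bigl(2+\eta^2s\pm\frac{\eta^3}2\Bigr)
\tanh\frac{\eta\bigl(y^M(s,\eta)+y^M(s\pm\eta,\eta)\bigr)}2-\eta^3a .
\]
By Proposition~\ref{formal}, it vanishes to order $2M+3$ at $\eta=0$. Use
$z=\eta\Sigma^{5/4}$ as the variable. By Lemma~\ref{coeff}, the quantities
$\eta y^M(s,\eta)$, $\eta y^M(s\pm\eta,\eta)$, $\eta^2s$ and $\eta^3a$ are
bounded, as are their $z$-derivatives of each order. At $\eta=\eps$ we have
$z^2\asymp N^{-17/48}$. Taylor's theorem gives
\[
F_j(\vartheta)-a=O(\eps^{-3}z^{2M+3})=O(N^{1-M/3}).
\]
Since $LN^{-1/3}\asymp N^{1/8}$, Lemma~\ref{local} gives
$\theta_n-\vartheta_n=O(N^{2-M/3})$. For $M\ge2K+7$ this is $O(\eps^{2K+1})$. By
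Lemma~\ref{coeff}, the terms with $K\le k<M$ are
$O(\eps^{2K+1}\sigma^{(5K+1)/2})$. \qed

\section{Deviations from the limiting values}\label{devsec}

\subsection{Proof of Theorem~\ref{deviation}(i)}

Solving \eqref{A} gives
\[
u_n=\xi_n^2\Bigl(1+\frac{2\alpha}t\sum_{j=1}^n\frac1{\xi_{j-1}\xi_j}\Bigr),
\]
in which all terms are nonnegative. By Lemma~\ref{norm} and \eqref{global},
\[
\log(\Xi_j/\xi_j)=O\Bigl(\sum_{i>j}(i+\nu+t)^{-K/3}\Bigr)=O(N^{1-K/3})
\]
for every index that occurs in $U_n$.

If some terms are omitted from the sum in $U_n$, then $t<N/10$ and $n>9N/10$,
and the omitted indices are less than $n/2$. For $i\ge n/2$,
Lemma~\ref{apriori} gives $e^{\theta_i}>i/t>4$. As $\xi$ is decreasing, each
omitted term is at most $2^{-n}$ times the term with $j=n$. Their total relative
contribution is at most $n2^{-n}$, which is negligible. \qed

\subsection{Proof of Theorem~\ref{deviation}(ii)}

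Let $v_j=\eps^2\sum_{k<M}\eps^{2k}Q_k(s_j)$, where $s_j=\eps(j-t)$. By
Lemma~\ref{coeff}, $v_j\sim\eps^2Q(s_j)$ whenever $\rho(s_j)\le C\Sigma$. Also
$|Q'|\le C\Sigma^{1/2}Q$ there, so $Q$ changes by a factor $1+o(1)$ over one
step.

The last part of Lemma~\ref{HM} now provides $j_0\le n$ with
\[
s_{j_0}\ge\min(s_n,-3)-5,\qquad Q(s_{j_0})\ge\tfrac12 .
\]
Theorem~\ref{main}(ii) applies to every $j$ with $j_0\le j\le n+1$. We use it
with $M$ terms in \eqref{B}, and apply to \eqref{uhat} the Taylor argument of
the preceding section. This gives $u_{j_0}=v_{j_0}+O(N^{-M/3})$, and hence
\[
u_{j_0}=v_{j_0}\bigl(1+O(N^{1-M/3})\bigr).
\]

Apply the same Taylor argument to \eqref{uformal} divided by $Q(s)$. The
required derivatives are bounded, by the second estimate of Lemma~\ref{coeff}
and by $\alpha\le C\rho^{1/2}Q$. Replacing $\eps y^M$ by $\theta_j$, and using
$\eps^3=2/t$, we obtain
\[
v_j=\Bigl(e^{-2\theta_j}v_{j-1}+\frac{2\alpha}te^{-\theta_j}\Bigr)
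\bigl(1+O(N^{1-M/3})\bigr),\qquad j_0<j\le n .
\]
Compare this with \eqref{A}. Both summands are nonnegative, so
$|\log(u_j/v_j)|$ increases by at most $O(N^{1-M/3})$ at each step. Thus
$u_n=v_n(1+O(N^{2-M/3}))$. Take $M\ge2K+6$, and bound the terms with $k\ge K$ by
Lemma~\ref{coeff}. \qed

\subsection{Proof of Theorem~\ref{deviation}(iii)}

For $\nu=1$ we have $u_j=\xi_j^2$, and \eqref{B} becomes
\[
(1-\xi_j^2)(\xi_{j-1}+\xi_{j+1})=\frac{2j}t\,\xi_j .
\]
As in \cite{H2}, we compare $\xi_j$ with $J_j=J_j(t)$ through the Wronskian
$Z_k=\xi_kJ_{k+1}-\xi_{k+1}J_k$. The Bessel recurrence and $Z_k\to0$ give
\[
Z_k=\sum_{j>k}J_j\,\xi_j^2(\xi_{j-1}+\xi_{j+1}).
\]
For $j\ge t$, both $J_j$ and $\xi_j$ are positive and decreasing in $j$. So for
$k\ge n$,
\[
0\le1-\frac{J_k/\xi_k}{J_{k+1}/\xi_{k+1}}=\frac{Z_k}{\xi_kJ_{k+1}}
\le2\sum_{j>k}\xi_j^2 .
\]
By Lemma~\ref{norm}, $J_k/\xi_k\to1$. Multiplying the ratios over $k\ge n$ gives
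\[
0\le1-\frac{J_n}{\xi_n}\le2\sum_{j>n}(j-n)\xi_j^2 .
\]
Put $\kappa=\arcosh(n/t)$ and note that $\Phi=\int_t^n\arcosh(x/t)\,dx$. By
Lemma~\ref{apriori}, $\xi_j\le e^{-\Phi-(j-n)\kappa}$ for $j\ge n$. The last sum
is therefore at most $e^{-2\Phi}/(2\sinh^2\kappa)$, which is the stated bound.
\qed

\subsection{Proof of Corollary~\ref{cor}}

The first assertion follows from \eqref{rec} and \eqref{global}. For
\eqref{leading}, it suffices to show that $\theta_n$ and $\theta_{n+1}$ both
equal $\phi_0(n-\frac12)+o(1)$. If $\sigma>N^{1/8}$, this follows from
Theorem~\ref{main}(i) with $\delta=\frac19$ and from $\phi_0'=O(N^{-1/3})$.
Otherwise all three numbers tend to zero, by Theorem~\ref{main}(ii) and the
bound $d^2\le\Omega/R$.

For $0<\nu<1$, apply \eqref{back}, \eqref{global} and
Theorem~\ref{deviation}(i) at the parameter $\nu+1$, and then use \eqref{rec}.
\qed

\section{Conclusion}

The recurrence coefficients of the weight \eqref{weight} have been approximated
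to all orders whenever at least one of $n,\mu,\nu$ is large. The leading law
\eqref{leading} already joins three different behaviours:
\begin{itemize}
\item for fixed $\mu$ and $\nu$, it gives $\beta_n\sim n$ and $\gamma_n\sim\mu$;
\item for $\nu=1$, $\mu\to\infty$ and $n\le2\sqrt\mu$, it gives
$\beta_n\sim\sqrt\mu+n/2$ and $\gamma_n\sim n\sqrt\mu/2$, which describes the
transient regime observed in \cite{H1};
\item for fixed $n$, $\nu\to\infty$ and $\mu/\nu\to b>0$, it gives the classical
Charlier values $n+b$ and $nb$.
\end{itemize}

The constants in Theorem~\ref{deviation}(iii) and Proposition~\ref{post} are
explicit; the others have not been evaluated. For $0<\nu<1$ we have proved
relative estimates for $\beta_n$ and $\gamma_n$, but not for their deviations
from $n$ and $\mu$.

\appendix
\section{The first correction terms}

In the notation of Section~\ref{inner}, $T_+=\sum_{j\ge1}\eps^j\tau_j$ and
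$T_-=\sum_{j\ge1}(-1)^{j-1}\eps^j\tau_j$, where
\begin{gather*}
\tau_1=y,\qquad\tau_2=\tfrac12y',\qquad\tau_3=\tfrac14y''-\tfrac13y^3,\qquad
\tau_4=\tfrac1{12}y'''-\tfrac12y^2y',\\
\tau_5=\tfrac1{48}y^{(4)}-\tfrac14(y^2y''+yy'^2)+\tfrac2{15}y^5,\\
\tau_6=\tfrac1{240}y^{(5)}-\tfrac1{12}y^2y'''-\tfrac14yy'y''-\tfrac1{24}y'^3
+\tfrac13y^4y' .
\end{gather*}
Then $\mathcal E_1=\frac1{60}y^5-2\tau_5-s\tau_3-\frac12\tau_2$ and
$\mathcal G_1=3(4\tau_6+2s\tau_4+\tau_3)$. By \eqref{recursion},
\[
2p_1=-\tfrac1{30}p^{(5)}+pp'p''+\tfrac12p'^3+\tfrac32p^4p'-sp^2p'
-\tfrac14p''-\tfrac13p^3 .
\]
Eliminating the higher derivatives by \eqref{PII} gives the first formula in
\eqref{first}. Expanding $-\log(1-\hat u)$ in \eqref{uhat} gives
\[
Q_1+\tfrac12Q^2=\tfrac18s^2-\tfrac1{48}p'''+\tfrac18pp''-\tfrac1{12}p^4
+pp_1-\tfrac12p_1' .
\]
With $W'=6p^2-8s$ and \eqref{pQ}, this reduces to the second formula.

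\end{document}
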